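# Optimal transportable inference from target summary statistics under covariate shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** A target population is often described only by the sample means of a few covariate functions. Sheng, Sun and Huang (2026) combined such summaries with individual-level source data through a covariate shift model and derived the limiting variance of their estimator. We determine the best precision that any estimator can achieve in this problem. First, we show that a sum of independent observations is asymptotically informative about precisely those sample means that can be computed from it without error. This requires no assumption on the distribution of the summands. Second, we obtain the local asymptotic minimax bound for the target mean under every limiting ratio of the sample sizes, including zero and infinity, and we construct an estimator that attains it. The estimator remains consistent at the parametric rate if the shift model fails but a linear outcome model holds. The variance of Sheng, Sun and Huang equals the bound for the usual mixtures of continuous and rational-valued summaries. In general, it can exceed the bound by an arbitrarily large factor.

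## 1. Introduction

Results obtained in one population are often needed for decisions about another. When the populations differ only in their covariate distributions, and covariates are recorded for individuals in both, the best achievable precision is known (Chen, Hong and Tarozzi, 2008). Frequently, however, the target study publishes only a table of means and proportions. The usual remedy is to reweight the source sample until it reproduces the table, by entropy balancing (EB; Hainmueller, 2012) or matching-adjusted indirect comparison (Signorovitch et al., 2010). Large-sample properties and interval estimates for these methods have been developed by Zhao and Percival (2017), Cheng, Ayyagari and Signorovitch (2020) and Chen, Chen and Yu (2023, 2026).

Sheng, Sun and Huang (2026), hereafter SSH, allowed a general parametric model for the density ratio. Following Zhang et al. (2020), they represented the uncertainty in the summaries by a normal likelihood. Their main result, Theorem 2 of their paper, gives asymptotic normality when the model is correct and the ratio of sample sizes has a finite positive limit. They showed that their variance is the smallest among choices of a weight matrix and compared it with that of EB. Whether a different use of the same data could do better was left open.

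The closest lower bound known to us is the convolution theorem of Hu et al. (2022). It assumes that the summarized parameter is common to the two populations, that the sample sizes are comparable, and that the summary has a well-behaved density. It applies to regular estimators that are asymptotically linear in a smooth function of the summary. Covariate shift violates the first assumption, and a reported proportion has no Lebesgue density. The restriction on estimators also matters, because an asymptotically normal statistic can carry more information than its normal limit. Le Cam and Yang (1988) studied when local asymptotic normality survives a loss of information. Conditional limit theorems such as those of Holst (1981) describe what a sum leaves undetermined, under lattice or density assumptions.

In this paper, we work with the exact distribution of the summary and make no assumption about its type. We call a covariate function *recoverable* if its target sample mean is determined by the reported summary. We prove that the summary is asymptotically as informative as the sample means of all recoverable functions. We also prove that, along a dense set of directions orthogonal to these functions, a small change in the target population has a small effect on the law of the summary, uniformly in the target sample size. This uniformity allows us to treat target samples of any size.

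These results yield the efficiency bound as the value of a constrained least squares problem. Solving its empirical version gives an estimator that is efficient and doubly robust and has a simple variance estimator. Its limiting variance never exceeds that of SSH when the reported moments are among those used. We identify when the variance of SSH is optimal and give an example in which it is 18 times the bound.

## 2. Notation and framework

Let $P$ be the distribution of the outcome and covariates $(Y,X)$ in the source population. Let $Q$ be the distribution of the target covariates $X^*$, with density $w$ relative to the law of $X$. Write $\mathrm E,\mathrm{var}$ for moments under $P$, and $\mathrm E^*,\mathrm{var}^*$ for moments under $Q$. The regression $g(x)=\mathrm E(Y\mid X=x)$ is shared by the two populations. The parameter of interest is
$$\mu^*=\mathrm E^*(g)=\mathrm E(wY).$$
Arguments of functions are suppressed inside expectations.

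We observe i.i.d. source data $\{(y_i,x_i),\,i=1,\ldots,n\}$, with empirical mean $\mathbb P_n$. Independently, we observe
$$T_m=\sum_{j=1}^m\Phi(X_j^*),$$
where the $X_j^*$ are i.i.d. from $Q$, $m$ is known, and $\Phi$ is a known measurable function with values in $\mathbb R^K$. Throughout, $n,m\to\infty$, and
$$N=\frac{nm}{n+m},\qquad \kappa=\lim\frac{m}{n+m}\in[0,1].$$
The effective sample size $N$ lies between $\min(n,m)/2$ and $\min(n,m)$. Every sequence of sample sizes has a subsequence along which $\kappa$ exists. SSH treat $0<\kappa<1$, for which $\rho=\lim n/m=(1-\kappa)/\kappa$.

The covariate shift model states that $w=\pi_{\alpha_0}$, where $\pi_\alpha(x)=\pi(x;\alpha)$ is specified and $\alpha\in\Theta\subset\mathbb R^{d_\alpha}$. Apart from $\mathrm E(\pi_{\alpha_0})=1$ and regularity conditions, it leaves $P$ unrestricted. Put $\dot\pi_\alpha=\partial\pi_\alpha/\partial\alpha$ and $S_\alpha=\dot\pi_\alpha/\pi_\alpha$. We omit the subscript at $\alpha_0$.

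## 3. Information in target summary statistics

A measurable function $a$ is **recoverable** if, for every $m\ge1$, there is a Borel function $f_m$ such that
$$\sum_{j=1}^m a(X_j^*)=f_m(T_m)\quad\text{almost surely}.$$
Let $\mathcal A$ be the linear space of recoverable functions in $L^1(Q)$. Affine functions of $\Phi$ are recoverable, but there may be others. For example, a sum of logarithms of positive integers reveals how many times each prime divides their product.

Let $Q^{[m]}$ denote the law of $T_m$ under $Q$, and let $\|\cdot\|_1$ denote the $L^1$ distance between laws. Write $\|\cdot\|_Q$ for the norm of $L^2(Q)$, and put $\Delta_m(f)=m^{-1/2}\sum_{j}\{f(X_j^*)-\mathrm E^*f\}$. Theorem 1 describes the information in $T_m$. Its proof is in Section S2 of the supplementary materials.

**Theorem 1.** *Let $Q$ and $\Phi$ be arbitrary.*

*(a) There is a linear space $\mathcal R$ of bounded functions with $\mathrm E^*r=0$ such that a function $a\in L^1(Q)$ is recoverable if and only if $\mathrm E^*(ar)=0$ for all $r\in\mathcal R$. For each $r\in\mathcal R$ there is a constant $C_r$ such that $dQ_t=(1+tr)\,dQ$ satisfies*
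$$\sup_{m\ge1}\big\|Q_t^{[m]}-Q^{[m]}\big\|_1\le C_r|t|\qquad\text{whenever } |t|\,\|r\|_\infty\le 1/2. \tag{1}$$

*(b) Let $\Pi$ be the orthogonal projection of $L^2(Q)$ onto $\mathcal A\cap L^2(Q)$. Suppose that $Q_t\ll Q$ is differentiable in quadratic mean at $Q_0=Q$ with score $s$, and that $\sqrt m\,t_m\to\tau$. Then, under $Q$,*
$$\log\frac{dQ_{t_m}^{[m]}}{dQ^{[m]}}(T_m)=\tau\Delta_m(\Pi s)-\frac{\tau^2}{2}\|\Pi s\|_Q^2+o_p(1).$$

Part (a) gives a sharp dichotomy when no shift model is imposed.

**Corollary 1.** *Suppose that $P$ is known and $g\in L^1(Q)$. If $g$ is recoverable, then $m^{-1}\sum_jg(X_j^*)$ is observable and consistent for $\mu^*$. Otherwise, for every $\epsilon>0$, there is a density ratio $w'$ with $|w'-w|\le\epsilon w$ such that no estimator is consistent under both $w$ and $w'$.*

The next theorem identifies $\mathcal A$ for mixtures of continuous and discrete summaries. Its proof is in Section S3.

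**Theorem 2.** *Let $\Phi=(\Phi_c,\Phi_d)$, where either block may be absent. Suppose that $\Phi_d(X^*)$ is discrete, with set of atoms $\mathcal Z$. Suppose also that, for some $k$, the law of $\sum_{j\le k}\Phi_c(X_j^*)$ is not singular with respect to Lebesgue measure. Then $a\in L^1(Q)$ is recoverable if and only if*
$$a=\gamma^\top\Phi_c+\lambda(1,\Phi_d)\quad\text{almost surely},$$
*where $\gamma$ is a real vector and $\lambda$ is a real-valued map that is linear over the rationals. If all atoms have rational coordinates, every member of $\mathcal A$ is affine in $\Phi$.*

The last statement covers proportions and the moments of rational-valued measurements. It also covers their combination with the mean and variance of a continuous covariate, because the sum of two copies of $(X_1,X_1^2)$ has a density when $X_1$ does. In particular, it covers the simulation designs of SSH.

## 4. Efficient transportability via recoverable moments

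For $a\in\mathcal A$ and an estimator $\widehat\alpha$, consider estimating $\mu^*$ by
$$\mathbb P_n\{\pi_{\widehat\alpha}(Y-a)\}+m^{-1}\sum_j a(X_j^*).$$
The error in $\widehat\alpha$ has no first-order effect if
$$\mathrm E\{\dot\pi\,(Y-a)\}=0. \tag{2}$$
Call $a\in\mathcal A$ *feasible* if the expectation in (2) exists and vanishes. Define
$$\mathcal V(a)=\kappa\operatorname{var}\{w(Y-a)\}+(1-\kappa)\operatorname{var}^*(a),\qquad V=\inf\{\mathcal V(a):a\text{ feasible}\}. \tag{3}$$
A term with coefficient zero is omitted, and $\inf\emptyset=\infty$. Theorem 3 shows that no estimator of any form improves on $V$. Its proof is in Section S4.

**Theorem 3.** *Assume conditions (C1)–(C3) in Section S1. Let $\Phi$, $d_\alpha$ and $\kappa\in[0,1]$ be arbitrary. There is a family of smooth one-dimensional submodels $(P_t,\alpha_t)$ through $(P,\alpha_0)$, with target means $\mu_t$, that has the following property. For every estimator $\widetilde\mu$ based on the source data and $T_m$, and every continuous nondecreasing loss $\Gamma:[0,\infty)\to[0,\infty)$,*
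$$\sup_{\text{submodels}}\ \sup_{H}\ \liminf_{n,m\to\infty}\ \max_{\tau\in H}\ \mathrm E_{\tau/\sqrt N}\,\Gamma\big(\sqrt N\,|\widetilde\mu-\mu_{\tau/\sqrt N}|\big)\ \ge\ \mathrm E\,\Gamma\big(\sqrt V\,|Z|\big). \tag{4}$$
*Here $H$ ranges over finite subsets of $\mathbb R$, $Z$ is standard normal, and the right side is $\sup\Gamma$ if $V=\infty$. If $V<\infty$, the infimum in (3) is attained.*

Conditions (C1) and (C2) concern the smoothness and integrability of $\pi$. Condition (C3) is automatic when $\log\pi$ has an intercept. None of them involves $\Phi$ or identifiability.

To construct an estimator, choose a finite vector $\Psi$ of recoverable functions whose first component is 1. Its target sample mean $\overline\Psi$ is computed from $T_m$. The default choice is $\Psi=(1,\Phi^\top)^\top$. Define
$$D(\alpha)=\overline\Psi-\mathbb P_n(\pi_\alpha\Psi),\qquad \widehat\alpha\in\arg\min_{\alpha\in\Theta}\|D(\alpha)\|,\qquad \widehat\mu(b)=\mathbb P_n(\pi_{\widehat\alpha}Y)+b^\top D(\widehat\alpha).$$
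Let $\widehat\Sigma$ be the covariance matrix of the $\Psi(x_i)$ under weights proportional to $\pi_{\widehat\alpha}(x_i)$. Let $\widehat b$ minimize
$$\frac Nn\operatorname{var}_n\{\pi_{\widehat\alpha}(Y-b^\top\Psi)\}+\frac Nm\,b^\top\widehat\Sigma b\quad\text{subject to}\quad\mathbb P_n\{\dot\pi_{\widehat\alpha}(Y-b^\top\Psi)\}=0, \tag{5}$$
where $\operatorname{var}_n$ is the empirical variance. Denote the minimum by $\widehat V$. Solving (5) requires only a linear system.

Let $\widehat\beta$ be the least squares coefficient of $Y$ on $\Psi$, and set $\widehat b=\widehat\beta$ if (5) has no unique solution. The proposed estimator is
$$\widehat\mu=\begin{cases}\widehat\mu(\widehat b),&\|D(\widehat\alpha)\|^2\le(\log N)/N,\\ \widehat\mu(\widehat\beta),&\text{otherwise}.\end{cases}$$
Switching after a measure of fit is a familiar device in data integration (Yang et al., 2023; Hu et al., 2022).

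Let $V_\Psi$ be the value of (3) when $a$ is restricted to the span of $\Psi$, and let
$$\Theta_\Psi=\{\alpha\in\Theta:\mathrm E(\pi_\alpha\Psi)=\mathrm E^*\Psi\}.$$
The properties of $\widehat\mu$ are given in Theorem 4, which is proved in Section S5.

**Theorem 4.** *Assume conditions (C1), (C4) and (C5), and let $\kappa\in[0,1]$.*

*(a) Suppose that the shift model holds, in the sense of (C2), and that $\Theta_\Psi=\{\alpha_0\}$. Then*
$$\sqrt N(\widehat\mu-\mu^*)\to\mathcal N(0,V_\Psi)\ \text{in distribution},\qquad \widehat V\to V_\Psi\ \text{in probability}.$$
*Along each submodel of Theorem 3, $\sqrt N(\widehat\mu-\mu_{\tau/\sqrt N})$ has the same limit for every $\tau$. If the span of $\Psi$ contains a minimizer of (3), then $V_\Psi=V$, and $\widehat\mu$ achieves equality in (4) for all bounded $\Gamma$.*

*(b) Suppose instead that $g=\beta^\top\Psi$ and $\mathrm E\{(Y-g)^2\|\Psi\|^2\}<\infty$. Then $\widehat\mu-\mu^*=O_p(N^{-1/2})$, whether or not the shift model holds.*

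Condition (C4) imposes second moments, and (C5) is a rank condition on the moment equations. Under part (a), $\widehat\mu\pm1.96(\widehat V/N)^{1/2}$ is an asymptotic 95% confidence interval whenever $V_\Psi>0$. By Corollary 1, the outcome model in part (b) cannot be enlarged beyond $\mathcal A$.

When $\mathcal A$ is finite-dimensional, take $\Psi$ to be a basis. This gives a single estimator that is efficient at every distribution with the same covariate null sets that satisfies the conditions. Under Theorem 2 with rational atoms, the default $\Psi$ suffices.

For general $\mathcal A$, append a minimizer $a_0$ of (3) to any $\Psi$ satisfying part (a), unless it is already in the span. This preserves uniqueness and the rank condition, so the bound is attained at the given distribution provided that $a_0$ has the moments in (C4). It has these moments whenever $\pi$, $1/\pi$ and $\dot\pi$ are bounded.

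## 5. Comparison between the SSH method and the proposed method

Table 1 lists the main differences between the two methods.

**Table 1.** Differences between the SSH method and the proposed method.

| | SSH | Proposed |
|---|---|---|
| Limit of $n/m$ | in $(0,\infty)$ | in $[0,\infty]$ |
| Target moments used | $\Phi$ | any recoverable $\Psi$ |
| Size of shift model | $d_\alpha\le K+1$ | $d_\alpha\le\dim\Psi$ |
| Optimality established | among weight matrices | among all estimators, when $V_\Psi=V$ |
| Wrong shift model, linear outcome | no general guarantee | $\sqrt N$-consistent |

To compare variances, let $\phi^*$ and $\Sigma^*$ be the mean and covariance matrix of $\Phi(X^*)$. Put
$$h=\begin{pmatrix}w-1\\ w(\Phi-\phi^*)\end{pmatrix},\qquad W=\mathrm E(hh^\top)+\rho\begin{pmatrix}0&0\\0&\Sigma^*\end{pmatrix},\qquad J=\mathrm E\left\{\begin{pmatrix}1\\ \Phi-\phi^*\end{pmatrix}\dot\pi^\top\right\}.$$
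On the $\sqrt n$ scale, the limiting variance in Theorem 2 of SSH is
$$\sigma^2=\operatorname{var}(wY)-v^\top\begin{pmatrix}W&J\\J^\top&0\end{pmatrix}^{-1}v,\qquad v=\begin{pmatrix}v_1\\v_2\end{pmatrix}=\begin{pmatrix}\mathrm E(Ywh)\\ \mathrm E(Y\dot\pi)\end{pmatrix}.$$
On the same scale, the efficiency bound is $(1+\rho)V$. The following comparison is proved in Section S6.

**Theorem 5.** *Assume (C1)–(C5) with $\Psi=(1,\Phi^\top)^\top$. Let $0<\rho<\infty$, and let $\mathrm E(hh^\top)$ be positive definite. Then*
$$\sigma^2=(1+\rho)V_\Psi\ \ge\ (1+\rho)V,$$
*with equality if and only if an affine function of $\Phi$ minimizes (3). Equality holds under the assumptions of Theorem 2 when the atoms are rational.*

Thus the SSH variance cannot be improved for the most common summaries. Within this class, the proposed estimator keeps that variance, adds double robustness, and remains optimal for arbitrarily unbalanced samples.

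## 6. A numerical example

We now show that the inequality in Theorem 5 can be strict by any factor. Fix an integer $k\ge2$. Let $X$ take the values $k-1,k,k+1$, with probabilities $(1/4,1/2,1/4)$ in the source and $(1/3,1/3,1/3)$ in the target. Let $Y=\mathrm I(X=k)+\varepsilon$, with independent standard normal noise. The target study reports a geometric mean, so $\Phi(x)=\log x$. Take $n=m$ and the correct model
$$\pi(x;\alpha)=\exp\{\alpha_1+\alpha_2\mathrm I(x=k)\}.$$
This model is identified by the mean of $\Phi$, because $2\log k\ne\log(k-1)+\log(k+1)$.

Since $k$ is coprime to $k-1$ and $k+1$, the product of the target covariates determines how many of them equal $k$. Hence $\Psi=(1,\log x,\mathrm I(x=k))^\top$ is recoverable, and it spans all functions of $x$.

Constraint (2) says that $a$ takes values $(-c,1,c)$ for some $c$. As $w$ takes values $(4/3,2/3,4/3)$,
$$\operatorname{var}\{w(Y-a)\}+\operatorname{var}^*(a)=\Big(\frac{10}9+\frac{8c^2}9\Big)+\Big(\frac29+\frac{2c^2}3\Big)=\frac43+\frac{14}9c^2 .$$
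The bound on the $\sqrt n$ scale is therefore $4/3$, and $\widehat\mu$ attains it. The only feasible affine function of $\log x$ has
$$c=c_k=\frac{\log\{(k+1)/(k-1)\}}{\log\{k^2/(k^2-1)\}},$$
so $\sigma^2=4/3+14c_k^2/9$. For $k=2$, this gives $\sigma^2\approx24.02$, about 18 times the bound. Since $c_k\sim2k$, the ratio is unbounded in $k$.

The saturated shift model has $d_\alpha=3>K+1$ and lies outside the SSH framework. It is estimable here, with the same bound $4/3$.

## 7. Discussion

We have determined the efficiency bound for transporting a mean from an arbitrary vector of target sample means, with no restriction on the relative sample sizes. The lower bound remains valid if the summary is rounded. With the default $\Psi$, the limits in Theorem 4 are unaffected by rounding errors of order $o(N^{-1/2})$ in $\overline\Psi$. By contrast, the gain in Section 6 uses the exact value of the summary. That example shows that optimality cannot be deduced from a normal approximation alone.

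Some limitations remain. When $\mathcal A$ is infinite-dimensional, we attain the bound at a given distribution but do not construct one estimator that attains it at all distributions. Theorem 4(b) is a pointwise rate statement. It does not justify the confidence interval under a wrong shift model, because $\widehat\Sigma$ need not then be consistent. Finally, reported quantiles are not sample means of a fixed function and are not covered.

## Supplementary materials

### S1. Conditions

**(C1)** The set $\Theta$ is compact and convex. The function $\pi(x;\alpha)$ is positive, measurable in $x$, and continuously differentiable in $\alpha$ on an open set containing $\Theta$.

**(C2)** We have $w=\pi_{\alpha_0}$ for an interior point $\alpha_0$ of $\Theta$. With suprema over some neighborhood of $\alpha_0$,
$$\mathrm E\big[(1+|Y|)\sup_\alpha\pi_\alpha(1+\|S_\alpha\|^2)\big]<\infty .$$
If $\kappa=1$, also $\mathrm E[w\sup_\alpha\pi_\alpha^{-1}(1+\|S_\alpha\|^2)]<\infty$.

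**(C3)** The following holds at $\alpha=\alpha_0$. If $\kappa=0$, then $\mathrm E\dot\pi_\alpha\neq0$. If $\kappa=1$, then $\mathrm ES_\alpha\ne0$. If $0<\kappa<1$, then either $\mathrm E\dot\pi_\alpha\ne0$ or $\pi_\alpha(X)$ is not almost surely constant.

**(C4)** The matrix $\mathrm E(\Psi\Psi^\top)$ is nonsingular and $\mathrm E^*\|\Psi\|^2<\infty$. With $B=\sup_{\alpha\in\Theta}(1+\pi_\alpha+\|\dot\pi_\alpha\|)$, we have $\mathrm E\{B^2(Y^2+\|\Psi\|^2)\}<\infty$.

**(C5)** At every $\alpha\in\Theta_\Psi$, the matrix $\mathrm E(\Psi\dot\pi_\alpha^\top)$ has full column rank and the requirement in (C3) holds. The set $\Theta_\Psi$ may be empty.

### S2. Proofs of Theorem 1 and Corollary 1

The proof uses perturbations of a block of observations that leave the law of its sum unchanged. These resemble the moves of Diaconis and Sturmfels (1998). It then applies the decomposition of Hoeffding (1948). Related variance inequalities were used to study the Fisher information of sums by Artstein et al. (2004) and Madiman and Barron (2007). In this section, write $X_j$ for $X_j^*$.

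**Step 1: the space $\mathcal R$.** Call $\zeta(x_1,\ldots,x_\ell)$ a *null kernel* of order $\ell$ if it is bounded and symmetric and $\mathrm E^*(\zeta\mid T_\ell)=0$. Define
$$r_\zeta(x)=\ell\,\mathrm E^*\zeta(x,X_2,\ldots,X_\ell),$$
and let $\mathcal R$ be the set of all such functions. They are bounded and have mean zero.

For $m\ge\ell$, let $U_m$ be the average of $\zeta$ over all $\ell$-element subsets of $X_1,\ldots,X_m$. For each subset, $T_m$ is the sum over that subset plus an independent remainder. Hence
$$\mathrm E^*(U_m\mid T_m)=0,\qquad m\,\mathrm E^*(U_m\mid X_1)=r_\zeta(X_1). \tag{6}$$
Thus $U_m$ is a null kernel of order $m$ that yields the same function $r_\zeta$. Any two kernels can therefore be raised to a common order, so $\mathcal R$ is linear.

**Step 2: recoverability.** For $a\in L^1(Q)$, put $A_\ell=\sum_{j\le\ell}a(X_j)$. By symmetry, $\mathrm E^*(ar_\zeta)=\mathrm E^*(\zeta A_\ell)$. This vanishes if $a$ is recoverable.

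Conversely, suppose that it vanishes for every null kernel. Put $R=A_\ell-\mathrm E^*(A_\ell\mid T_\ell)$, and take
$$\zeta=\operatorname{sign}(R)-\mathrm E^*\{\operatorname{sign}(R)\mid T_\ell\}.$$
This is a null kernel, and $0=\mathrm E^*(\zeta A_\ell)=\mathrm E^*(\zeta R)=\mathrm E^*|R|$. Since $\ell$ is arbitrary, $a$ is recoverable.

It follows that $\mathcal A\cap L^2(Q)=\mathcal R^\perp$. In particular, this space is closed, and $\mathcal R$ is dense in its orthogonal complement.

**Step 3: a bound uniform in $m$.** For $r=r_\zeta$, we claim that
$$\mathrm E^*\Big[\mathrm E^*\Big\{\sum_{j=1}^m r(X_j)\,\Big|\,T_m\Big\}^2\Big]\le\ell^2\,\mathrm E^*\zeta^2\qquad(m\ge1). \tag{7}$$
Let $\delta_c$ be the variance of the canonical component of order $c$ in the Hoeffding decomposition of $\zeta$. Then $\mathrm E^*\zeta^2=\sum_{c\ge1}\binom\ell c\delta_c$ and $\mathrm E^*r^2=\ell^2\delta_1$.

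If $m<\ell$, the left side of (7) is at most $m\ell^2\delta_1\le\ell^2\mathrm E^*\zeta^2$. If $m\ge\ell$, orthogonality of the components gives
$$\mathrm E^*\Big\{mU_m-\sum_{j=1}^mr(X_j)\Big\}^2=m^2\sum_{c=2}^\ell\binom\ell c^2\binom mc^{-1}\delta_c\le\ell^2\,\mathrm E^*\zeta^2,$$
because $\binom\ell c/\binom mc\le(\ell/m)^2$ for $c\ge2$. Conditioning on $T_m$ and using (6) proves (7).

**Step 4: proof of (1).** Let $|t|\|r\|_\infty\le1/2$, and write $\mathrm E_t^*$ for expectation under $Q_t$. Set
$$\zeta_t=\zeta\Big/\prod_{j=1}^\ell\{1+tr(x_j)\}.$$
Then $\zeta_t\,dQ_t^\ell=\zeta\,dQ^\ell$, so $\zeta_t$ is a null kernel under $Q_t$. It satisfies $\|\zeta_t\|_\infty\le2^\ell\|\zeta\|_\infty$ and
$$\ell\,\mathrm E_t^*\zeta_t(x,X_2,\ldots,X_\ell)=\frac{r(x)}{1+tr(x)}=:r_t(x).$$
The function $r_t$ is the score of the path at $t$. Applying (7) under $Q_t$ shows that, for every Borel $f$ with $|f|\le1$,
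$$\Big|\frac d{dt}\mathrm E_t^*f(T_m)\Big|=\Big|\mathrm E_t^*\Big\{f(T_m)\sum_{j=1}^mr_t(X_j)\Big\}\Big|\le\ell\,2^\ell\|\zeta\|_\infty .$$
Integrating in $t$ and taking the supremum over $f$ proves (1).

**Step 5: proof of (b).** Write $\tau s=a+r$, where $a=\tau\Pi s$. Both terms have mean zero. For a mean-zero $f$, put $\Lambda_m(f)=\exp\{\Delta_m(f)-\|f\|_Q^2/2\}$.

Let $L_m$ be the likelihood ratio of $Q_{t_m}^m$ to $Q^m$. The likelihood ratio of $T_m$ is then $\mathrm E^*(L_m\mid T_m)$. Differentiability in quadratic mean (van der Vaart, 1998, Theorem 7.2) and the orthogonality of $a$ and $r$ give
$$L_m=\Lambda_m(a)\Lambda_m(r)+o_p(1).$$
Fix $r'\in\mathcal R$, and let $M_m=\prod_j\{1+r'(X_j)/\sqrt m\}$, so that $M_m=\Lambda_m(r')+o_p(1)$. For large $m$, both $L_m$ and $M_m$ are nonnegative with mean one. They converge in law to variables with mean one, so they are uniformly integrable.

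Fix $c>1$, and let $G_m$ be the indicator of $\Lambda_m(a)\le c$. Since $a$ is recoverable, $\Lambda_m(a)$ and $G_m$ are functions of $T_m$. Therefore
$$\mathrm E^*\big[G_m|\mathrm E^*(L_m\mid T_m)-\Lambda_m(a)|\big]\le \mathrm E^*\big[G_m|L_m-\Lambda_m(a)M_m|\big]+c\,\mathrm E^*|\mathrm E^*(M_m\mid T_m)-1| .$$
By (1), the last term is at most $cC_{r'}/\sqrt m$.

The integrand in the first term on the right is at most $L_m+cM_m$, so it is uniformly integrable. Let $\Lambda(\cdot)$ denote the joint lognormal limit of $\Lambda_m(\cdot)$. Since $a$ is orthogonal to both $r$ and $r'$, the variable $\Lambda(a)$ is independent of $(\Lambda(r),\Lambda(r'))$. The limit superior of the first term is thus at most
$$\mathrm E\Lambda(a)\cdot\mathrm E|\Lambda(r)-\Lambda(r')|\le\|r-r'\|_Q,$$
where the inequality is Pinsker's inequality for two Gaussian shifts.

By Step 2, $\|r-r'\|_Q$ can be made arbitrarily small. Since $c$ is arbitrary and $\log\Lambda_m(a)$ is tight, we obtain $\mathrm E^*(L_m\mid T_m)=\Lambda_m(a)+o_p(1)$. Taking logarithms proves (b). ∎

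**Proof of Corollary 1.** The first assertion is the law of large numbers. If $g\notin\mathcal A$, choose $r\in\mathcal R$ with $\mathrm E^*(gr)\neq0$. Take $w'=(1+tr)w$, where $t\ne0$ is so small that $|t|\|r\|_\infty\le\min(\epsilon,1/2)$ and $C_r|t|\le1$.

The two target means differ, and the source distribution is unchanged. By (1), the two laws of the data are at $L^1$ distance at most 1 for all $n$ and $m$. An estimator consistent under both laws would give a test whose two error probabilities tend to zero. This would force the distance to tend to 2, a contradiction. ∎

### S3. Proof of Theorem 2

A function of the stated form has sum $\gamma^\top T_{m,c}+\lambda(m,T_{m,d})$, where the subscripts denote the two blocks. This is a Borel function of $T_m$, because $T_{m,d}$ has countably many possible values. For the converse, let $a\in\mathcal A$, with associated functions $f_m$. If $\Phi_c$ is absent, start at Step 3.

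**Step 1: the continuous coefficient.** For some $z$, the law of $T_k$ dominates a positive multiple of $\mathrm{Leb}|_G\otimes\delta_z$, where $G$ has finite positive Lebesgue measure. The convolution $\mathrm I_G*\mathrm I_G$ is continuous and not identically zero. After doubling $k$ and $z$, we may therefore replace $G$ by an open ball $U$.

The function $F(u)=f_k(u,z)$ is integrable on $U$, since $f_k(T_k)$ is integrable. Splitting a sample of size $2k$ into halves gives
$$F(u)+F(u')=f_{2k}(u+u',2z)\quad\text{for almost every }(u,u')\in U\times U .$$
Apply $\nabla_u-\nabla_{u'}$ in the sense of distributions. The right side is annihilated, so $\nabla F(u)=\nabla F(u')$. Hence $\nabla F$ is constant and $F$ is affine almost everywhere on $U$. After subtracting an affine function of $\Phi_c$ from $a$, we may assume that $F=0$ almost everywhere on $U$. Integrability of $a$ is not used again.

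**Step 2: reduction to the discrete block.** Fix $\ell$, and let $A_\ell=\sum_{j\le\ell}a(X_j^*)$. Append $p$ independent blocks of size $k$. The sum of $p$ independent uniform variables on $U$ has positive density on the ball $pU$. Hence, for almost every realization of the first $\ell$ observations and every $p\ge1$,
$$f_{\ell+pk}(u,\,T_{\ell,d}+pz)=A_\ell\quad\text{for almost every }u\in T_{\ell,c}+pU .$$
Take two such realizations with the same value of $T_{\ell,d}$. For large $p$, their balls overlap in an open set, so their values of $A_\ell$ agree. Thus $A_\ell$ is almost surely a function of $T_{\ell,d}$.

**Step 3: the discrete block.** Taking $\ell=1$ gives $a=\widetilde a(\Phi_d)$. Every finite tuple of atoms has positive probability. Consequently, for $z_j\in\mathcal Z$, the sum $\sum_{j\le\ell}\widetilde a(z_j)$ depends only on $\ell$ and $\sum_{j\le\ell}z_j$.

Suppose that $\sum_ic_i(1,z_i)=0$ is a finite relation with rational coefficients. Clearing denominators and separating signs produces two equal sums of atoms with equally many terms. Therefore $\sum_ic_i\widetilde a(z_i)=0$. The map $(1,z)\mapsto\widetilde a(z)$ thus extends to a map $\lambda$ that is linear over the rationals. On rational vectors, such a map is an inner product with a real vector, which proves the last assertion. ∎

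### S4. Proof of Theorem 3

We construct submodels with $\mu_t=\mu^*+t\dot\mu+o(t)$. At $t=\tau/\sqrt N$, the log likelihood ratio of the observed data will be
$$\tau Z_N-\tau^2I/2+o_p(1),\qquad Z_N\to\mathcal N(0,I). \tag{8}$$
The Hájek–Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) states that, for such a submodel with $I>0$, the local minimax risk in (4) is at least $\mathrm E\,\Gamma(|\dot\mu|I^{-1/2}|Z|)$.

If $I=0$, give the estimator an additional independent $\mathcal N(\epsilon\tau,1)$ observation and let $\epsilon\downarrow0$. The same bound follows, with $\dot\mu^2/0=\infty$ for $\dot\mu\ne0$ and $0/0=0$. By monotone convergence, it suffices to show that
$$V':=\sup\dot\mu^2/I$$
equals $V$, and that $V'=\mathcal V(a)$ for some feasible $a$ when $V'<\infty$.

**Case 1: $\kappa<1$.**

*Submodels.* Consider pairs $(u,\xi)$, where $u(y,x)$ is bounded, $\mathrm Eu=0$ and $\xi\in\mathbb R^{d_\alpha}$. If $\kappa=0$, allow only $u=0$ and omit all terms involving $u$ below. Put
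$$s=\mathrm E(u\mid X)+\xi^\top S,\qquad\dot\mu=\mathrm E(wYu)+\xi^\top\mathrm E(\dot\pi Y).$$
Call the pair *admissible* if $\mathrm E^*s=\mathrm E(wu)+\xi^\top\mathrm E\dot\pi$ is zero.

By (C3), some pair $(u_0,\xi_0)$ is not admissible. Indeed, if $\mathrm E\dot\pi=0$, one can take $u_0=\mathrm I(w>1)-P(w>1)$. For an admissible pair, define
$$dP_t=(1+tu+\delta_tu_0)\,dP,\qquad\alpha_t=\alpha_0+t\xi+\delta_t\xi_0 .$$
By (C2) and the implicit function theorem, the equation $\int\pi_{\alpha_t}dP_t=1$ has a continuously differentiable solution $\delta_t$ near zero, with $\delta_t=o(t)$.

Dominated convergence, using (C2), shows that $\mu_t$ has derivative $\dot\mu$. It also shows that the source and target paths are differentiable in quadratic mean, with scores $u$ and $s$. Theorem 1(b) and the independence of the samples give (8), with
$$Z_N=\kappa^{-1/2}\sqrt n\,\mathbb P_nu+(1-\kappa)^{-1/2}\Delta_m(\Pi s),\qquad I=\frac{\mathrm Eu^2}\kappa+\frac{\|\Pi s\|_Q^2}{1-\kappa}.$$

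*Proof that $V'\le V$.* If $a$ is feasible and $\mathcal V(a)<\infty$, then (2) gives
$$\dot\mu=\mathrm E\{w(Y-a)u\}+\mathrm E^*(a\,\Pi s). \tag{9}$$
Both $u$ and $\Pi s$ have mean zero. The Cauchy–Schwarz inequality yields $\dot\mu^2\le\mathcal V(a)I$.

*Proof that $V'\ge V$.* Suppose that $V'<\infty$. On admissible pairs, $\dot\mu$ is then a bounded linear functional of $(u,\Pi s)$ for the norm $I^{1/2}$. The Riesz theorem gives mean-zero functions $\varphi\in L^2(P)$ and $a_1\in\mathcal A\cap L^2(Q)$ such that
$$\dot\mu=\mathrm E(\varphi u)+\mathrm E^*(a_1s)\ \text{ on admissible pairs},\qquad\kappa\mathrm E\varphi^2+(1-\kappa)\mathrm E^*a_1^2=V'.$$
The difference between the two sides of the first equation is linear in $(u,\xi)$ and vanishes when $\mathrm E^*s=0$. On all pairs, it therefore equals $c\,\mathrm E^*s$ for some constant $c$. Put $a=a_1+c$.

Taking $u=0$ shows that $a$ satisfies (2). If $\kappa>0$, taking $\xi=0$ shows that $w(Y-a)-\varphi$ is orthogonal to every bounded mean-zero $u$, and hence is constant. Thus $a$ is feasible and $\mathcal V(a)=V'$.

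**Case 2: $\kappa=1$.** Here a perturbation of size $N^{-1/2}$ is much larger than $m^{-1/2}$, so we use Theorem 1(a) in place of Theorem 1(b).

*Submodels.* Consider triples $(r,e,\xi)$, where $r\in\mathcal R$, the function $e(y,x)$ is bounded with $\mathrm E(e\mid X)=0$, and $\xi\in\mathbb R^{d_\alpha}$. Put
$$u=r+e-\xi^\top S,\qquad\dot\mu=\mathrm E\{wY(r+e)\}.$$
Call the triple admissible if $\mathrm Eu=0$. By (C3), choose $\xi_0$ with $\xi_0^\top\mathrm ES\ne0$, and define
$$\alpha_t=\alpha_0+t\xi+\delta_t\xi_0,\qquad dP_t=(1+tr)(1+te)\frac w{\pi_{\alpha_t}}\,dP .$$
By (C2) and the implicit function theorem, there is a continuously differentiable $\delta_t=o(t)$ for which $P_t$ has mass one.

The target covariate law is then exactly $(1+tr)\,dQ$, which is a probability measure. Also $\mu_t=\mathrm E\{(1+tr)(1+te)wY\}$ has derivative $\dot\mu$. The source path is differentiable in quadratic mean with score $u$. By (1), the likelihood ratio of $T_m$ tends to one in $L^1$, however large $m$ is. Hence (8) holds with $Z_N=\sqrt n\,\mathbb P_nu$ and $I=\mathrm Eu^2$.

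*Proof that $V'\le V$.* Let $a$ be feasible with $\mathcal V(a)<\infty$. We have $\mathrm E(war)=0$ by Theorem 1(a), and $\mathrm E(wae)=0$. Together with (2), these give
$$\dot\mu=\mathrm E\{w(Y-a)u\}. \tag{10}$$
Therefore $\dot\mu^2\le\mathcal V(a)I$.

*Proof that $V'\ge V$.* Suppose that $V'<\infty$. As in Case 1, apply the Riesz theorem and then add a constant. This gives $\varphi\in L^2(P)$ with $\operatorname{var}\varphi=V'$ and
$$\mathrm E\{wY(r+e)\}=\mathrm E\{\varphi(r+e-\xi^\top S)\}\quad\text{for all triples}.$$
Varying $e$ shows, by the sign argument in Step 2 of Section S2, that the integrable variable $wY-\varphi$ is a function of $X$. Write it as $wa$, so that $a\in L^1(Q)$.

Varying $r$ gives $\mathrm E^*(ar)=0$ for every $r\in\mathcal R$, so $a\in\mathcal A$. Varying $\xi$ gives $0=\mathrm E(S\varphi)=\mathrm E\{\dot\pi(Y-a)\}$. Thus $a$ is feasible and $\mathcal V(a)=\operatorname{var}\varphi=V'$. ∎

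### S5. Proof of Theorem 4

**Preliminaries.** By (C1), (C4) and the uniform law of large numbers, $D(\alpha)$ converges in probability, uniformly on $\Theta$, to $\mathrm E^*\Psi-\mathrm E(\pi_\alpha\Psi)$. The coefficients of the quadratic program (5), evaluated at a general $\alpha$, also converge uniformly to continuous population limits.

If $\Theta_\Psi$ contains a point $\alpha^\dagger$, then
$$\operatorname{dist}(\widehat\alpha,\Theta_\Psi)=o_p(1),\qquad\|D(\widehat\alpha)\|\le\|D(\alpha^\dagger)\|=O_p(N^{-1/2}). \tag{11}$$

We next show that the Lagrange system of the limiting program is nonsingular at each $\alpha\in\Theta_\Psi$. Its constraint matrix has full rank by (C5). It remains to check that its quadratic part is positive definite on the null space of the constraint. Suppose that $a=b^\top\Psi$ satisfies $\mathrm E(\dot\pi_\alpha a)=0$ and makes the quadratic part vanish.

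- If $\kappa<1$, then $a$ is a constant $c$, and $c\,\mathrm E\dot\pi_\alpha=0$. If also $\kappa>0$, then $c\pi_\alpha$ is constant.
- If $\kappa=1$, then $\pi_\alpha a$ is a constant $c$, and $c\,\mathrm ES_\alpha=0$.

In each case, the requirement in (C3) forces $c=0$. Hence $b=0$ by (C4). The solution of the program is therefore continuous in its coefficients near the compact set $\Theta_\Psi$. In particular, $\widehat b=O_p(1)$ whenever $\Theta_\Psi$ is nonempty.

**Proof of (a).** By (11), $\widehat\alpha\to\alpha_0$ in probability, and $\widehat\mu=\widehat\mu(\widehat b)$ with probability tending to one. Moreover,
$$D(\widehat\alpha)-D(\alpha_0)=-\{\mathrm E(\Psi\dot\pi^\top)+o_p(1)\}(\widehat\alpha-\alpha_0).$$
The rank condition and (11) give $\widehat\alpha-\alpha_0=O_p(N^{-1/2})$.

The limiting program at $\alpha_0$ is (3), restricted to the span of $\Psi$. Let $a=b_0^\top\Psi$ be its minimizer. Then $\widehat b\to b_0$ and $\widehat V\to V_\Psi$ in probability, and
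$$\widehat\mu(\widehat b)-\widehat\mu(b_0)=(\widehat b-b_0)^\top D(\widehat\alpha)=o_p(N^{-1/2}).$$
Expanding in $\alpha$ gives
$$\widehat\mu(b_0)=\mathbb P_n\{w(Y-a)\}+b_0^\top\overline\Psi+\big[\mathrm E\{\dot\pi(Y-a)\}+o_p(1)\big]^\top(\widehat\alpha-\alpha_0).$$
The expectation in brackets vanishes by (2). Since $\mathrm E\{w(Y-a)\}+\mathrm E^*a=\mu^*$, we obtain
$$\sqrt N(\widehat\mu-\mu^*)=\sqrt{\kappa n}\,(\mathbb P_n-\mathrm E)\{w(Y-a)\}+\sqrt{1-\kappa}\,\Delta_m(a)+o_p(1).$$
The two terms are independent, so the limit is $\mathcal N(0,V_\Psi)$.

By (9) and (10), the limiting covariance of this expression with $Z_N$ is $\dot\mu$. Under $t=\tau/\sqrt N$, Le Cam's third lemma therefore gives the limit $\mathcal N(\tau\dot\mu,V_\Psi)$. Subtracting $\sqrt N(\mu_{\tau/\sqrt N}-\mu^*)\to\tau\dot\mu$ leaves $\mathcal N(0,V_\Psi)$. When $V_\Psi=V$, this gives equality in (4) for bounded continuous $\Gamma$.

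**Proof of (b).** Put $\varepsilon=Y-\beta^\top\Psi$. Since $\mu^*=\beta^\top\mathrm E^*\Psi$,
$$\widehat\mu(\widehat\beta)-\mu^*=\mathbb P_n(\pi_{\widehat\alpha}\varepsilon)+\beta^\top(\overline\Psi-\mathrm E^*\Psi)+(\widehat\beta-\beta)^\top D(\widehat\alpha).$$
The functions $\pi_\alpha\varepsilon$ have mean zero and are Lipschitz in $\alpha$, with the square-integrable Lipschitz constant $B|\varepsilon|$. They form a Donsker class (van der Vaart, 1998, Example 19.7), so the first term is $O_p(n^{-1/2})$. The second term is $O_p(m^{-1/2})$. The third is $O_p(n^{-1/2})$, because $\widehat\beta-\beta=O_p(n^{-1/2})$ and $D(\widehat\alpha)=O_p(1)$. Hence $\widehat\mu(\widehat\beta)-\mu^*=O_p(N^{-1/2})$.

If $\Theta_\Psi$ is empty, then $\|D(\widehat\alpha)\|$ converges in probability to a positive constant. In that case $\widehat\mu=\widehat\mu(\widehat\beta)$ with probability tending to one. Otherwise, (11) and $\widehat b=O_p(1)$ give
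$$\widehat\mu(\widehat b)-\widehat\mu(\widehat\beta)=(\widehat b-\widehat\beta)^\top D(\widehat\alpha)=O_p(N^{-1/2}).$$
The claim follows in both cases. ∎

### S6. Proof of Theorem 5

Write $a=\eta_1+\eta_2^\top(\Phi-\phi^*)$ and $\eta=(\eta_1,\eta_2^\top)^\top$. Then $\eta^\top h=wa-\eta_1$ and $\mathrm Eh=0$, so
$$(1+\rho)\mathcal V(a)=\operatorname{var}\{w(Y-a)\}+\rho\operatorname{var}^*(a)=\operatorname{var}(wY)-2\eta^\top v_1+\eta^\top W\eta .$$
Constraint (2) becomes $J^\top\eta=v_2$. The minimizer and its multiplier $\nu$ solve
$$W\eta+J\nu=v_1,\qquad J^\top\eta=v_2.$$
The minimum is therefore $\operatorname{var}(wY)-\eta^\top v_1-\nu^\top v_2$, which is $\sigma^2$. This proves $\sigma^2=(1+\rho)V_\Psi$. The inequality and the criterion for equality follow from (3). The last assertion follows from Theorem 2. ∎
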